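\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{{\mathsf T}}

\title{Minimum number of distinct eigenvalues of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph has more distinct eigenvalues than its diameter, so a connected $n$-vertex graph of bounded degree has $\Omega(\log n)$ distinct eigenvalues. We show that this bound is attained. For every $k\geq 3$ and every sufficiently large $n$ with $kn$ even, we construct a connected $k$-regular graph on $n$ vertices with at most $C\log n/\log k$ distinct eigenvalues, where $C$ is an absolute constant. It follows that the least possible product of the maximum degree and the number of distinct eigenvalues, a cost function from the theory of load balancing, is $\Theta(\log n)$. We also show that the largest connected graph with maximum degree at most $k$ and at most $s$ distinct eigenvalues has $k^{(1+o(1))s}$ vertices as $k,s\to\infty$.
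\end{abstract}

\section{Introduction}

Given a graph $G$, let $A(G)$ be its adjacency matrix, let $|G|$ be its number of vertices, and let $s(G)$ be the number of distinct eigenvalues of $A(G)$. The \textit{Laplacian} $L(G)$ is obtained by subtracting $A(G)$ from the diagonal matrix of degrees. For a regular graph, the two matrices have the same number of distinct eigenvalues. Graphs are finite and simple, and logarithms are to base $2$.

A connected graph of diameter $D$ has at least $D+1$ distinct eigenvalues. Together with the Moore bound, this shows that a connected $n$-vertex graph of maximum degree at most $k$, where $k\geq3$, satisfies
\begin{equation}\label{eq:lower}
s(G)>\frac{\log n}{\log k}.
\end{equation}
It is natural to ask whether \eqref{eq:lower} has the right order when $k$ is fixed. Graphs of bounded degree and logarithmic diameter are plentiful, but few of them are known to have a small spectrum. Distance-regular graphs have exactly $D+1$ distinct eigenvalues, but Bang, Dubickas, Koolen and Moulton~\cite{BDKM} proved that there are only finitely many of them of each valency $k\geq 3$.

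The question has been studied mainly in connection with interconnection networks. If $\mu_1,\ldots,\mu_{s-1}$ are the distinct nonzero Laplacian eigenvalues of a connected graph, then $\prod_i(I-L/\mu_i)$ replaces every vector by its average. Hence a load on the vertices can be balanced exactly in $s-1$ rounds of communication between neighbors; see Diekmann, Frommer and Monien~\cite{DFM}. Decker, Monien and Preis~\cite{DMP} therefore compared networks by their maximum degree and their number of distinct eigenvalues. Els\"asser, Kr\'alovi\v{c} and Monien~\cite{EKM} studied the problem of making the product of these two parameters small for every $n$, and constructed graphs for which it is polylogarithmic in $n$. For the adjacency matrix, the same product is one of the notions of \textit{tightness} of Cvetkovi\'c and Davidovi\'c~\cite{CD}.

The best families that we know of in the literature fall short of \eqref{eq:lower} in one of two ways. The binary de Bruijn graphs~\cite{DT} and the butterfly graphs~\cite{EKM} have bounded degree, but they have on the order of $\log^2 n$ distinct eigenvalues. The hypercubes have $O(\log n)$ distinct eigenvalues, and the Cayley graphs of symmetric groups generated by a star of transpositions~\cite{CF} have $O(\log n/\log\log n)$, but in both cases the degree is of the same order as the number of eigenvalues. As far as we know, it has been open whether bounded degree and $O(\log n)$ distinct eigenvalues can be achieved together, even for infinitely many $n$.

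In this paper, we show that they can, for every degree and all sufficiently large admissible orders. Let $f(n,k)$ be the minimum of $s(G)$ over all connected $k$-regular graphs $G$ on $n$ vertices.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $k\geq 3$ and every sufficiently large $n$ with $kn$ even,
\[
\frac{\log n}{\log k}<f(n,k)\leq C\,\frac{\log n}{\log k}.
\]
In particular, for every large even $n$ there is a connected cubic graph on $n$ vertices with $O(\log n)$ distinct eigenvalues.
\end{theorem}

This determines the order of the optimal cost in the load balancing problem.

\begin{corollary}\label{cor:cost}
Among connected graphs on $n$ vertices, the minimum product of the maximum degree and the number of distinct eigenvalues is $\Theta(\log n)$, both for the adjacency matrix and for the Laplacian.
\end{corollary}

If the order is not prescribed exactly, then \eqref{eq:lower} is even asymptotically sharp for large $k$. Let $\nu(k,s)$ be the largest order of a connected graph with maximum degree at most $k$ and at most $s$ distinct eigenvalues.

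\begin{theorem}\label{thm:moore}
For $k\geq 18$ and $s$ larger than an absolute constant,
\[
\left(\frac{k-1}{16}\right)^{s-O(\sqrt s\log s)}\leq \nu(k,s)<3(k-1)^{s-1},
\]
where the implied constant is absolute. The lower bound is achieved by regular graphs. In particular, $\nu(k,s)=k^{(1+o(1))s}$ as $k,s\to\infty$.
\end{theorem}

Both theorems come from one operation. We regard the edges at each vertex of a $d$-regular graph as the points of a projective plane, and we replace the vertex by the lines of that plane. This lowers the degree to about $2\sqrt d$. Up to an additive constant, it at most doubles the number of distinct eigenvalues. After about $\log\log d$ repetitions the degree is bounded, and the number of distinct eigenvalues has grown by a factor of only $O(\log d)$. Describing a spectrum by iterated preimages under quadratic maps is the idea of spectral decimation, familiar from the Sierpi\'nski gasket~\cite{FS} and from clique-inserted graphs~\cite{ZCC}. There the order grows by a constant factor at each step. Here each additional step roughly squares the order.

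The paper is organized as follows. In Section~\ref{sec:lemmas}, we analyze this operation, together with two others that adjust the degree and the order. In Section~\ref{sec:proofs}, we prove Theorem~\ref{thm:main} and then Corollary~\ref{cor:cost} and Theorem~\ref{thm:moore}.

\section{Notation and Lemmas}\label{sec:lemmas}

A \textit{multigraph} may have parallel edges but has no loops. The entries of its adjacency matrix count edges, and we use the notation $A(X)$, $|X|$ and $s(X)$ as for graphs. We write $J$ for an all-ones matrix.

The eigenvalues of a Cartesian product $G\,\square\, H$ are the sums of an eigenvalue of $G$ and an eigenvalue of $H$. In particular, for $a\geq 2$ the Hamming graph $H(m,a)$, which is the $m$-th Cartesian power of $K_a$, is a connected $m(a-1)$-regular graph on $a^m$ vertices with $s(H(m,a))=m+1$.

We begin with the standard lower bound.

\begin{lemma}\label{lem:moore}
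Let $k\geq 3$, and let $G$ be a connected graph of maximum degree at most $k$. If $A(G)$ or $L(G)$ has at most $s$ distinct eigenvalues, then $|G|<3(k-1)^{s-1}\leq k^s$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix in question. If $u$ and $v$ are at distance $i$, then $(M^i)_{uv}\neq 0$ and $(M^j)_{uv}=0$ for $j<i$. Thus $I,M,\ldots,M^D$ are linearly independent, where $D$ is the diameter, and so $D\leq s-1$ (see \cite[Chapter 1]{BH}). Counting vertices by their distance from a fixed vertex gives
\[
|G|\leq 1+k\sum_{i=0}^{s-2}(k-1)^i<\frac{k}{k-2}(k-1)^{s-1}\leq 3(k-1)^{s-1}.\qedhere
\]
\end{proof}

The next lemma raises the degree to any sufficiently large value at the cost of one eigenvalue.

\begin{lemma}\label{lem:pad}
Let $X$ be a connected $k$-regular multigraph with at least two vertices, and let $d\geq 2k$ be an integer. There is a connected $d$-regular multigraph $X^{(d)}$ with $|X^{(d)}|=2|X|$ and $s(X^{(d)})\leq s(X)+1$.
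\end{lemma}

\begin{proof}
Replace every vertex by two twins, and join the twins by $d-2k$ parallel edges. That is, let
\[
A(X^{(d)})=A(X)\otimes J_2+(d-2k)\,I\otimes (J_2-I_2).
\]
This multigraph is connected and $d$-regular. On vectors that agree on each pair of twins, the matrix acts as $2A(X)+(d-2k)I$. On vectors that take opposite values on each pair, it acts as $-(d-2k)I$.
\end{proof}

We now describe the main operation. Recall that for every prime power $q$ there is a projective plane of order $q$. It has $q^2+q+1$ points and equally many lines. Each line has $q+1$ points, each point is on $q+1$ lines, and any two points are on exactly one line.

\begin{lemma}\label{lem:plane}
Let $q$ be a prime power, let $d=q^2+q+1$, and let $X$ be a connected $d$-regular multigraph. There is a connected $(2q+2)$-regular graph $P(X)$ with $|P(X)|=2d|X|$, each of whose eigenvalues is one of
\begin{equation}\label{eq:decimation}
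0,\qquad \pm2\sqrt q,\qquad \pm\sqrt{2(\theta+d+2q)}\quad\text{with $\theta$ an eigenvalue of $X$.}
\end{equation}
In particular, $s(P(X))\leq 2s(X)+3$.
\end{lemma}

\begin{proof}
For each vertex $v$ of $X$, choose a projective plane $\Pi_v$ of order $q$ whose points are the $d$ edges incident with $v$. Let $\mathcal L$ be the disjoint union of the sets of lines of these planes. Let $B$ be the $0/1$ matrix with rows indexed by $\mathcal L$ and columns indexed by $E(X)$, where $B_{\ell e}=1$ exactly when $e$ is a point of $\ell$. Every row of $B$ has $q+1$ ones. Every edge is a point of exactly two of the planes, so every column has $2q+2$ ones.

Let $P(X)$ be the bipartite graph with biadjacency matrix $(B\ \ B)$. Its vertices are the $d|X|$ lines and two copies of each of the $d|X|/2$ edges of $X$. It is simple and $(2q+2)$-regular. Two edges of $X$ with a common end lie on a common line, and $X$ is connected, so $P(X)$ is connected.

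Let $M$ be the vertex--edge incidence matrix of $X$. For distinct edges $e$ and $e'$, the number of lines containing both is the number of their common ends, which is $(M^\T M)_{ee'}$. On the diagonal, $(B^\T B)_{ee}=2q+2$ and $(M^\T M)_{ee}=2$. Therefore
\begin{equation}\label{eq:gram}
B^\T B=M^\T M+2qI.
\end{equation}
Since $MM^\T=A(X)+dI$, every eigenvalue of $M^\T M$ is either $0$ or $\theta+d$ for an eigenvalue $\theta$ of $X$. By \eqref{eq:gram}, every eigenvalue of $B^\T B$ is $2q$ or $\theta+d+2q$. Finally, the square of a nonzero eigenvalue of $P(X)$ is a nonzero eigenvalue of $(B\ \ B)(B\ \ B)^\T=2BB^\T$, and hence of $2B^\T B$. This gives \eqref{eq:decimation}.
\end{proof}

Alternating the last two lemmas gives the following degree reduction.

\begin{lemma}\label{lem:reduce}
Let $r\geq 2$ be a power of two, let $t\geq 1$, and put $R=r^{2^t}$. There is a positive integer $K=K(r,t)\leq R^9$ with the following property. For every connected regular graph $X$ with at least two vertices and degree at most $8R$, there is a connected $(8r+2)$-regular graph $Z$ such that
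\[
|Z|=K|X|\qquad\text{and}\qquad s(Z)\leq 2^t\,(s(X)+5).
\]
\end{lemma}

\begin{proof}
For $j\geq0$, put $q_j=4r^{2^j}$ and $d_j=q_j^2+q_j+1$. Each $q_j$ is a power of two, $q_j\geq 8$, and $q_j^2=4q_{j+1}$. Starting from $Y_t=X$, define
\[
Y_j=P\bigl(Y_{j+1}^{(d_j)}\bigr)\qquad\text{for } j=t-1,t-2,\ldots,0.
\]
We check that Lemma~\ref{lem:pad} applies at each step. Twice the degree of $Y_t$ is at most $16R=q_{t-1}^2\leq d_{t-1}$. For $j<t-1$, twice the degree of $Y_{j+1}$ is $4q_{j+1}+4=q_j^2+4\leq d_j$. Thus each $Y_j$ with $j<t$ is a connected $(2q_j+2)$-regular graph, and Lemmas~\ref{lem:pad} and~\ref{lem:plane} give
\[
|Y_j|=4d_j|Y_{j+1}|\qquad\text{and}\qquad s(Y_j)\leq 2\bigl(s(Y_{j+1})+1\bigr)+3.
\]
The second inequality says that $s(Y_j)+5\leq 2(s(Y_{j+1})+5)$. So $Z=Y_0$ has the required properties with $K=\prod_{j=0}^{t-1}4d_j$. Since $4d_j\leq 8q_j^2=128\,r^{2^{j+1}}\leq r^{9\cdot 2^j}$, we have $K\leq r^{9(2^t-1)}\leq R^9$.
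\end{proof}

Taking $r=2$ and letting $X$ be the complete graph on $R$ vertices, we already obtain infinitely many connected $18$-regular graphs $Z$ with $s(Z)\leq 7\log|Z|$. The remaining lemmas are needed to prescribe the degree and the order.

A \textit{$(d,k)$-gadget} is a connected graph $H$ with $d\geq2$ distinguished vertices, called \textit{ports}, such that
\begin{enumerate}
\item the ports have degree $k-1$ and all other vertices have degree $k$;
\item some group of automorphisms of $H$ preserves the set of ports and acts $2$-transitively on it.
\end{enumerate}
Given a connected $d$-regular multigraph $X$, take a copy $H_v$ of $H$ for each vertex $v$, and label its ports bijectively by the edges incident with $v$. For each edge of $X$, join the two ports that carry its label. We denote the result by $X[H]$. It is a connected $k$-regular graph on $|H||X|$ vertices.

To bound its spectrum, we use the resolvent of $H$ to reduce the eigenvalue problem to a scalar equation. This is the usual Schur complement technique; it is applied to joins, for example, in \cite[Section 3]{LLW}. When $H$ is complete, the spectrum of $X[H]$ for a graph $X$ was determined by Zhang, Chen and Chen~\cite{ZCC}.

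\begin{lemma}\label{lem:gadget}
If $H$ is a $(d,k)$-gadget and $X$ is a connected $d$-regular multigraph, then
\[
s(X[H])\leq s(H)\,\bigl(2s(X)+3\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu(x)$ be the minimal polynomial of $A(H)$. Its degree is $p=s(H)$. The resolvent $(xI-A(H))^{-1}$ commutes with the automorphisms of $H$. By $2$-transitivity, its principal submatrix on the ports has the form $\varphi(x)I+\psi(x)J$. Here $\mu\varphi$ and $\mu\psi$ are polynomials of degree less than $p$.

Consider vectors indexed by the ports of all the copies $H_v$. Let $S$ be the permutation matrix that exchanges the two ports with the same label. Let $U$ be the $0/1$ matrix with rows indexed by $V(X)$ whose row $v$ indicates the ports of $H_v$. Then
\[
S^2=I,\qquad UU^\T=dI,\qquad USU^\T=A(X).
\]

Let $x$ be an eigenvalue of $X[H]$ with $\mu(x)\neq0$, and let $\mathbf y$ be a corresponding eigenvector. Write $\varphi=\varphi(x)$ and $\psi=\psi(x)$. Let $\mathbf z$ be the restriction of $\mathbf y$ to the ports, and put $\mathbf w=S\mathbf z$. On the copy $H_v$, the eigenvalue equation says that $(xI-A(H))\mathbf y|_{H_v}$ equals $\mathbf w$ at the ports and vanishes elsewhere. Hence $\mathbf w\neq0$, and
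\begin{equation}\label{eq:ports}
S\mathbf w=\mathbf z=\varphi\,\mathbf w+\psi\, U^\T U\mathbf w.
\end{equation}
Suppose that $\varphi^2\neq1$, and put $\mathbf u=U\mathbf w$. Equation \eqref{eq:ports} reads $(S-\varphi I)\mathbf w=\psi U^\T\mathbf u$. Multiplying by $S+\varphi I$, we get
\[
(1-\varphi^2)\mathbf w=\psi\,(S+\varphi I)U^\T\mathbf u.
\]
In particular, $\psi\neq0$ and $\mathbf u\neq0$. Multiplying by $U$ gives $(1-\varphi^2)\mathbf u=\psi\,(A(X)+d\varphi I)\mathbf u$. So $\mathbf u$ is an eigenvector of $X$, and its eigenvalue $\theta$ satisfies $1-\varphi^2-\psi(\theta+d\varphi)=0$.

We have shown that every eigenvalue of $X[H]$ is a root of one of the polynomials
\[
\mu,\qquad \mu^2(1-\varphi^2),\qquad \mu^2\bigl(1-\varphi^2-\psi(\theta+d\varphi)\bigr)\quad\text{with $\theta$ an eigenvalue of $X$.}
\]
The first has degree $p$, and the others are monic of degree $2p$. They have at most $p+2p+2p\,s(X)$ roots in total.
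\end{proof}

The complete graph $K_k$, with every vertex a port, is a $(k,k)$-gadget. For small $k$ we use a gadget built from the Fermat prime $257$.

\begin{lemma}\label{lem:fermat}
There is a $(257,3)$-gadget.
\end{lemma}

\begin{proof}
Let $\F$ be the field with $257$ elements. The group $\F^*$ is cyclic of order $2^8$, so it has a unique subgroup of order $2^j$ for each $1\leq j\leq 8$. Let $\mathcal C$ be the set of all cosets of these eight subgroups. Join $Q,Q'\in\mathcal C$ when $Q\subset Q'$ and $|Q'|=2|Q|$. This makes $\mathcal C$ a complete binary tree, whose root is $\F^*$ and whose leaves are the pairs $\{c,-c\}$.

Let $H$ have vertex set $\F\times\mathcal C$. On each set $\{u\}\times \mathcal C$ place a copy of this tree. In addition, join $(u,\{c,-c\})$ to $(u+c,\{c,-c\})$ for all $u\in\F$ and $c\in\F^*$. The ports are the vertices $(u,\F^*)$. They have degree $2$, and all other vertices have degree $3$. The edges with $c=\pm1$ form a cycle meeting every tree, so $H$ is connected. For $\alpha\in\F^*$ and $\beta\in\F$, the map $(u,Q)\mapsto(\alpha u+\beta,\alpha Q)$ is an automorphism of $H$. These maps act $2$-transitively on the ports.
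\end{proof}

Our last lemma merges several regular graphs into one. It rests on the known fact that a perturbation of small rank creates few new eigenvalues (see Farrell~\cite{Farrell}). We give a direct proof of the form that we need.

\begin{lemma}\label{lem:glue}
Let $G_1,\ldots,G_p$ be connected $k$-regular graphs, where $p\geq 2$ and $k\geq3$. There is a connected $k$-regular graph $G$ with
\[
|G|=\sum_{i=1}^p|G_i|\qquad\text{and}\qquad s(G)\leq 3\sum_{i=1}^p s(G_i).
\]
\end{lemma}

\begin{proof}
In each $G_i$, choose an edge $u_iv_i$ that lies on a cycle. Obtain $G$ from the disjoint union of the $G_i$ by deleting these edges and adding the edges $v_iu_{i+1}$, with indices modulo $p$. Then $G$ is simple, connected and $k$-regular.

Let $A_0$ be the adjacency matrix of the disjoint union. Let $W$ be the smallest $A_0$-invariant subspace that contains the coordinate vectors of all the vertices $u_i$ and $v_i$. The coordinate vector of a vertex of $G_i$ generates an invariant subspace of dimension at most $s(G_i)$, so $\dim W\leq 2\sum_i s(G_i)$. The symmetric matrix $A(G)-A_0$ has its range in $W$, and therefore vanishes on $W^\perp$. Hence $W$ and $W^\perp$ are both invariant under $A(G)$, and $A(G)$ agrees with $A_0$ on $W^\perp$. It follows that $s(G)\leq \dim W+\sum_i s(G_i)$.
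\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

We first construct $k$-regular graphs with few eigenvalues whose orders form a fairly dense set. We then combine several of them to reach any admissible order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:moore}. For the upper bound, fix $k\geq3$. In what follows, $C_1$ and $C_2$ are absolute constants.

\begin{claim}\label{cl:degree}
There are a power of two $r\geq2$ with $k\leq r^7$ and a positive integer $c$, both depending only on $k$, with the following property. For every connected $(8r+2)$-regular graph $Z$, there is a connected $k$-regular graph $G$ with $|G|=c|Z|$ and $s(G)\leq C_1s(Z)$.
\end{claim}

\begin{proof}
Suppose first that $k\geq36$. Let $r$ be the largest power of two with $16r+4\leq k$. Then $r\geq 2$ and $k\leq 32r+3\leq r^7$. Since $k\geq 2(8r+2)$, we may take $G=Z^{(k)}[K_k]$. Then $|G|=2k|Z|$, and Lemmas~\ref{lem:pad} and~\ref{lem:gadget} give $s(G)\leq 2(2s(Z)+5)$.

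Now suppose that $3\leq k\leq35$. Let $r=2$, so that $k\leq r^7$ and $Z$ is $18$-regular. Let $H$ be the gadget of Lemma~\ref{lem:fermat}. The graph $G_0=Z^{(257)}[H]$ is connected and cubic, and $s(G_0)\leq s(H)(2s(Z)+5)$. Take $G=G_0\,\square\,K_{k-2}$. It is connected and $k$-regular, it has $2(k-2)|H||Z|$ vertices, and $s(G)\leq 2s(G_0)$.

In both cases the claim holds with $C_1=14\,s(H)$.
\end{proof}

\begin{claim}\label{cl:dense}
There is an integer $n_0\geq 2$, depending only on $k$, such that for every $N\geq n_0$ there is a connected $k$-regular graph $G$ with
\[
N-N^{0.999}\leq|G|\leq N\qquad\text{and}\qquad s(G)\leq C_2\,\frac{\log N}{\log k}.
\]
\end{claim}

\begin{proof}
Let $r$ and $c$ be as in Claim~\ref{cl:degree}, and let $N$ be sufficiently large in terms of $k$. Increasing $t$ by one squares the number $R=r^{2^t}$, so we can choose $t\geq1$ such that
\[
R^{10}\leq N<R^{20}.
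\]
Let $K=K(r,t)$ be as in Lemma~\ref{lem:reduce}, so that $K\leq R^9\leq N^{9/10}$. Put
\[
a=\left\lfloor\left(\frac{N}{cK}\right)^{1/40}\right\rfloor .
\]
For large $N$ we have
\[
a+1>\left(\frac{N^{1/10}}{c}\right)^{1/40}\geq N^{1/500},
\]
and in particular $a\geq2$. Also $a\leq N^{1/40}<\sqrt R$. Thus the Hamming graph $X=H(40,a)$ has degree less than $40\sqrt R$, which is at most $8R$ for large $N$.

Apply Lemma~\ref{lem:reduce} to $X$, and then apply Claim~\ref{cl:degree}. We obtain a connected $k$-regular graph $G$ with
\[
|G|=cKa^{40}\qquad\text{and}\qquad s(G)\leq 46\,C_12^t.
\]
By the choice of $a$, we have $|G|\leq N<cK(a+1)^{40}$. Hence
\[
\frac{|G|}{N}>\left(\frac a{a+1}\right)^{40}\geq1-\frac{40}{a+1}\geq 1-40N^{-1/500},
\]
so $N-|G|\leq 40N^{0.998}\leq N^{0.999}$ for large $N$. Finally, since $R^{10}\leq N$ and $k\leq r^7$,
\[
2^t=\frac{\log R}{\log r}\leq\frac{7\log N}{10\log k}.
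\]
The claim follows with $C_2=46\,C_1$.
\end{proof}

Now let $n\geq n_0+k+1$ with $kn$ even, and put $N_1=n-k-1$. As long as $N_i\geq n_0$, let $G_i$ be the graph given by Claim~\ref{cl:dense} for $N=N_i$, and put $N_{i+1}=N_i-|G_i|$. Then $0\leq N_{i+1}\leq N_i^{0.999}$. The process therefore stops with graphs $G_1,\ldots,G_p$, where $p\geq1$, and a remainder $N_{p+1}<n_0$. Moreover,
\begin{equation}\label{eq:geometric}
\sum_{i=1}^p\log N_i\leq \log n\sum_{j=0}^\infty 0.999^j=1000\log n.
\end{equation}

Let
\[
n'=n-\sum_{i=1}^p|G_i|=N_{p+1}+k+1.
\]
Since $kn$ and all the numbers $k|G_i|$ are even, so is $kn'$. Also $n'\geq k+1$. Hence there is a connected $k$-regular graph $G_{p+1}$ on $n'$ vertices. For example, take the circulant graph with differences $\pm1,\ldots,\pm\lfloor k/2\rfloor$, together with $n'/2$ if $k$ is odd. Trivially, $s(G_{p+1})\leq n'\leq n_0+k$.

Applying Lemma~\ref{lem:glue} to $G_1,\ldots,G_{p+1}$ and using \eqref{eq:geometric}, we obtain a connected $k$-regular graph $G$ on exactly $n$ vertices with
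\[
s(G)\leq 3000\,C_2\,\frac{\log n}{\log k}+3(n_0+k).
\]
The last term depends only on $k$, so it is at most $\log n/\log k$ for sufficiently large $n$. This proves Theorem~\ref{thm:main} with $C=3000\,C_2+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
For the upper bound, apply Theorem~\ref{thm:main} with $k=3$ if $n$ is even and $k=4$ if $n$ is odd. These graphs are regular, so the bound holds for both matrices.

For the lower bound, let a connected graph on $n\geq2$ vertices have maximum degree $\Delta$ and $s$ distinct eigenvalues with respect to either matrix. Put $k=\max\{\Delta,3\}$. Lemma~\ref{lem:moore} gives $\log n<s\log k\leq sk\leq 3\Delta s$.
\end{proof}

We finish with the sharper estimate for large degree. Here we start from Hamming graphs of growing dimension, so that the additive constant in Lemma~\ref{lem:reduce} becomes negligible.

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
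The upper bound is Lemma~\ref{lem:moore}. For the lower bound, let $r$ be the largest power of two with $8r+2\leq k$. Then $r\geq2$. Since $16r+2>k$, we also have $r\geq(k-1)/16$. Put
\[
t=\left\lfloor\tfrac12\log s\right\rfloor,\qquad R=r^{2^t},\qquad m=\left\lfloor \frac{s}{2^t}\right\rfloor-6,\qquad a=\left\lceil \frac Rm\right\rceil .
\]
We have $\sqrt s/2<2^t\leq\sqrt s$. Hence
\[
m\leq2\sqrt s,\qquad m2^t\geq s-7\sqrt s,\qquad R\geq 2^{\sqrt s/2}.
\]
If $s$ is larger than an absolute constant, then $t\geq 1$ and $R>m\geq1$, so $a\geq2$.

The Hamming graph $H(m,a)$ has degree $m(a-1)<R$. By Lemma~\ref{lem:reduce}, there is a connected regular graph $Z$ of degree $8r+2\leq k$ with
\[
s(Z)\leq 2^t(m+6)\leq s\qquad\text{and}\qquad |Z|\geq a^m\geq (R/m)^m.
\]
Since $\log r\geq1$, it follows that
\[
\log|Z|\geq m2^t\log r-m\log m\geq\bigl(s-O(\sqrt s\log s)\bigr)\log r.
\]
Together with $r\geq(k-1)/16$, this completes the proof.
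\end{proof}

\end{document}
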